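# Cusp forms and parabolic cohomology in rank one: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman, Choie, Miatello and Pohl [1] state that the period integral identifies the cusp forms of a rank-one lattice with a certain parabolic cohomology space. We show that, as printed, this is false for every cusped hyperbolic 3-manifold. We correct it by changing only which cocycles count as coboundaries. We give a short proof of the corrected theorem, with an explicit inverse, for all rank-one spaces and all spectral parameters considered in [1].

## 1. Results

### 1.1. Setting

Let $S=G/K$ be a rank-one symmetric space of non-compact type, where $G$ is the identity component of the isometry group. Let $d=\dim S$, let $o$ be the base point, let $m_1,m_2$ be the root multiplicities, and put $\rho=m_1/2+m_2$. Let $\Gamma\subset G$ be a torsion-free lattice that is not cocompact. Throughout,
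$$\operatorname{Re}\nu>-\rho,\qquad 2\nu\notin\{-1,-2,\dots\}.\tag{1}$$
Put $s=\rho+\nu$, $\sigma=\operatorname{Re}s>0$ and $D=\Delta-\rho^2+\nu^2$, with $\Delta$ the positive Laplacian.

Let $\bar S=S\cup\partial S$ be the closure of $S$ in Oshima's compactification [9], on which $G$ acts analytically. For each $c\in\partial S$, the horospherical coordinates $(n,t)\in N\times[0,\infty)$ at $c$ form an analytic chart on $\bar S\setminus\{c\}$. We write $n=(x_1,x_2)\in\mathbb R^{m_1}\times\mathbb R^{m_2}$ and $|n|=(|x_1|^4+|x_2|^2)^{1/4}$, with $o=(0,0,1)$. The dilations $a_R(x_1,x_2,t)=(Rx_1,R^2x_2,Rt)$ belong to $G$.

At a cusp $c$, a *horoball* is a set $\{t\ge T\}$ and a *Siegel set* is a set $\{|n|\le C,\ t\ge T\}$. Here $C,T>0$ are arbitrary, so every compact subset of $S$ lies in a Siegel set. The space $\mathcal A^0$ of cusp forms consists of the $\Gamma$-invariant solutions of $Du=0$ that are $O(t^{-m})$ for all $m$ at every cusp.

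The function $\tau=1/(2\cosh\operatorname{dist}(o,\cdot))$ is an analytic defining function for $\partial S$. Put
$$\mathcal F=\tau^sC^\infty(\bar S),\qquad bf=(\tau^{-s}f)|_{\partial S}.$$
The group $G$ acts on $\mathcal F$ by translation, and $V^\infty=b\mathcal F$ is the smooth spherical principal series. Its elements that are analytic outside finitely many cusps form the submodule $V^{\omega^0,\infty}$.

We write $V^{\rm excg}$ for the module $\mathcal V_\nu^{\omega^0,\infty,\rm excg}$ of [1, §9.3]. It consists of those $\phi\in V^\infty$ for which there are a finite set $E$ of cusps, a union $\Sigma$ of Siegel sets, one at each $c\in E$, and a solution of $Df=0$ on $S\setminus\Sigma$ such that:

* **(G1)** $\tau^{-s}f$ extends analytically across $\partial S\setminus E$, and $bf=\phi$ there;
* **(G2)** $f$ is bounded;
* **(G3)** at each $c\in E$, $f(n,t)=O(t^{-\sigma})$ as $t\to\infty$, locally uniformly for $n$ outside the base of the Siegel set.

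As in [1], fix a $\Gamma$-invariant tessellation of $S\cup\{\text{cusps}\}$ by oriented piecewise analytic cells, with finitely many orbits. Each cell is a compact subset of $S$, a cusp, or a vertical cone from a cusp over a compact subset of a horosphere. The equivariant cellular cochains $C^\bullet(M)$ with values in a $\Gamma$-module $M$ compute the parabolic cohomology $H^\bullet_{\rm pb}(M)$.

A $(d-1)$-cocycle $\psi$ satisfies *bdc* if each $\psi(X)$ is analytic away from the cusp of $X$, if $X$ has one. The superscript bdc denotes the classes of such cocycles.

Let $\omega(f,h)=\iota_{h\nabla f-f\nabla h}\mathrm{vol}$ be Green's form, so that $\mathrm d\omega(f,h)=(fDh-hDf)\,\mathrm{vol}$. Let $p(\cdot,go)=g\cdot1\in V^\infty$ be the Poisson kernel. For $u\in\mathcal A^0$ put
$$\psi^u(X)(\xi)=\int_X\omega\bigl(u,p(\xi,\cdot)\bigr),\qquad\beta u=[\psi^u].$$

### 1.2. Previous work

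For $d=2$, cohomological descriptions of cusp forms by period integrals are due to Bruggeman, Lewis and Zagier [2]. Bunke and Olbrich [3] and Deitmar and Hilgert [4] relate automorphic forms to other cohomology groups of principal series.

The main theorem of [1] assumes (1) and $\operatorname{Re}\nu<\rho$. It concerns the map
$$\beta:\mathcal A^0\to H^{d-1}_{\rm pb}(V^{\rm excg})^{\rm bdc}.\tag{2}$$
Let $\mathcal E$ be the space of bounded solutions of $Df=0$ on all of $S$ that satisfy (G1) and (G3). The theorem asserts:

1. the map (2) becomes bijective after dividing out the classes with values in $b\mathcal E$;
2. the map (2) is bijective if $2\nu\notin\mathbb Z$.

I know of no other treatment of this statement.

### 1.3. What is new

Let $\mathcal G^{\rm Sie}$ be the space of $f\in\mathcal F$ with $Df=0$ outside finitely many Siegel sets. Define $\mathcal G^{\rm hor}$ in the same way with horoballs. Put $V^{\rm Sie}=b\mathcal G^{\rm Sie}$ and $V^{\rm hor}=b\mathcal G^{\rm hor}$. The growth conditions (G2) and (G3) hold automatically in $\mathcal F$.

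**Theorem A.** *Assume (1).*

*(a) We have $V^{\rm Sie}\subset V^{\rm excg}\subset V^{\rm hor}\subset V^{\omega^0,\infty}$. Each $\psi^u$ is a bdc cocycle with values in $V^{\rm Sie}$.*

*(b) For $M=V^{\rm Sie}$ and for $M=V^{\rm hor}$, the map $\beta:\mathcal A^0\to H^{d-1}_{\rm pb}(M)$ is bijective, with inverse (10). In particular, every class satisfies bdc.*

*(c) Every $(d-1)$-cocycle with values in $V^{\rm excg}$ equals $\psi^u+\mathrm d\eta$ for a unique $u\in\mathcal A^0$ and some $\eta\in C^{d-2}(V^{\omega^0,\infty})$. Hence $\beta$ gives an isomorphism*
$$\mathcal A^0\ \cong\ \operatorname{im}\Bigl(H^{d-1}_{\rm pb}(V^{\rm excg})^{\rm bdc}\to H^{d-1}_{\rm pb}(V^{\omega^0,\infty})\Bigr).$$

*(d) We have $\mathcal E=0$. The map (2) is always injective, and it is bijective if $d=2$.*

**Theorem B.** *Let $S$ be real hyperbolic 3-space. For every $\Gamma$ and every $\nu$ satisfying (1), the map (2) has infinite-dimensional cokernel. Since $\mathcal E=0$, both parts of the main theorem of [1] fail.*

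The printed theorem therefore cannot be proved. Theorem A(c) is that theorem with the same map and the same cocycles, but with classes taken in the ambient module $V^{\omega^0,\infty}$ of [1]. It gives bijectivity also for $\nu\in\frac12\mathbb Z_{\ge0}$. I do not decide whether the uncorrected map (2) is surjective when $d\ge4$.

The proof of Theorem A presents the coefficient module as a quotient of two acyclic modules. It does not need the power series construction of boundary germs, the sheaf cohomology, or the Poisson transforms of distributions in [1, §§8, 11, 12]. No result of [1] is used.

The idea of resolving a principal series by $D$ on acyclic function spaces comes from [3]. Formula (10) and the use of one-sided averages go back to [2]. Formal solutions and boundary pairings are standard in scattering theory [8].

## 2. Standard facts

The following formulas are classical; see [5] and [6]. We scale the coordinates suitably. If $n^{-1}n'=(x_1,x_2)$, then
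$$4\cosh^2\operatorname{dist}\bigl((n,t),(n',t')\bigr)=\frac{(t^2+t'^2+|x_1|^2)^2+|x_2|^2}{(tt')^2}.\tag{3}$$
There is an orthonormal frame $t\partial_t,\ tX_i,\ t^2Z_j$, with $X_i,Z_j$ left invariant on $N$, and
$$D=\nu^2-(t\partial_t-\rho)^2-t^2\sum X_i^2-t^4\sum Z_j^2,\qquad \mathrm{vol}=t^{-2\rho-1}dn\,dt.\tag{4}$$
Put $q(z,w)=Q(\operatorname{dist}(z,w))$, where
$$Q(r)=(2\cosh r)^{-s}\,{}_2F_1\Bigl(\tfrac s2,\tfrac{s-m_2+1}2;1+\nu;\cosh^{-2}r\Bigr).$$
This kernel is locally integrable, and
$$Dq(z,\cdot)=\kappa\delta_z,\qquad\kappa=\frac{2^{2-s}\pi^{d/2}\,\Gamma(1+\nu)}{\Gamma(\frac s2)\,\Gamma(\frac{s-m_2+1}2)}.$$
By (1), $\kappa$ is finite and nonzero. By (3),
$$\tau(z)^{-s}\tau(w)^{-s}q(z,w)\ \text{ is analytic on }\bar S\times\bar S\text{ off the diagonal.}\tag{5}$$
Since $bq(\cdot,o)=1$, equivariance gives $bq(\cdot,w)=p(\cdot,w)$.

From reduction theory [7] we use the following. The quotient $\Gamma\backslash S$ is the union of a compact set and finitely many disjoint ends $\Gamma_c\backslash\{t\ge T\}$. The stabilizer $\Gamma_c$ preserves $t$, and $\Gamma_c\cap N$ is a cocompact lattice in $N$. Consequently, a Siegel set meets only finitely many $\Gamma$-translates of any other.

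## 3. Analysis at the boundary

Call a function *flat* if it vanishes to infinite order on $\partial S$. Let $\mathcal S\subset\mathcal F$ be the space of flat functions. Equivalently, $h\in\mathcal S$ if each covariant derivative of $h$ is $O(\tau^m)$ for all $m$. Put $\mathcal G=\{f\in\mathcal F:Df\in\mathcal S\}$.

By (4),
$$D\text{ acts on }\tau^k\mathcal F/\tau^{k+1}\mathcal F\text{ as the scalar }-k(k+2\nu).\tag{6}$$
By (1), this scalar is nonzero for $k\ge1$. Hence, if $bf=0$ and $Df$ is flat, then $f$ is flat. This also holds locally on $\partial S$. Solving order by order and applying Borel's lemma shows that $b\mathcal G=V^\infty$. So
$$0\to\mathcal S\to\mathcal G\xrightarrow{\,b\,}V^\infty\to0$$
is exact. Also by (6), the differential operator
$$\Pi=\prod_{k=1}^{2\rho}\Bigl(1+\frac D{k(k+2\nu)}\Bigr)$$
maps $\tau\mathcal F$ into $\tau^{2\rho+1}\mathcal F\subset L^1(S)$.

**Lemma 1.** *Let $U\subset\bar S$ be open, and let $f\in\tau^sC^\infty(U)$ satisfy $Df=0$. If $\chi\in C_c^\infty(U)$ equals $1$ near $z\in S$, then*
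$$\kappa f(z)=-\int_Sf\cdot\Pi\,[D,\chi]\,q(z,\cdot).\tag{7}$$

*Proof.* The function $h=[D,\chi]q(z,\cdot)$ lies in $\tau\mathcal F$. Write $\Pi=1+D\Pi_1$ and put $v=\chi q(z,\cdot)+\Pi_1h$. Then $Dv=\kappa\delta_z+\Pi h$, so for small $\varepsilon$,
$$\kappa f(z)+\int_{\tau\ge\varepsilon}f\,\Pi h=\int_{\tau=\varepsilon}\omega(f,v).$$
Near $\partial S$ write $f=\tau^sA$ and $v=\tau^sB$, so that $v\nabla f-f\nabla v=\tau^{2s}(B\nabla A-A\nabla B)$. The gradient of a smooth function on $\bar S$ is $\tau^2$ times a smooth vector field. Hence the right side equals $\varepsilon^{2\nu+1}a(\varepsilon)$ with $a$ smooth at $0$.

The left side converges as $\varepsilon\to0$. None of the exponents $2\nu+1,2\nu+2,\dots$ is zero, so the limit must be $0$. ∎

**Corollary 2.**

*(i) $D$ is injective on $\mathcal F$.*

*(ii) For compact $\Omega\subset U$ and $f$ as in Lemma 1, $\|\tau^{-s}f\|_{C^k(\Omega)}\le C_{k,\Omega,U}\sup|f|$.*

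*(iii) $\mathcal E=0$.*

*Proof.* For (i), take $\chi=1$.

For (ii), take $\chi=1$ near $\Omega$. By (5), for $z$ near $\Omega$ the kernel in (7) is $\tau(z)^s\tau(w)^{s+2\rho+1}$ times a function of $(z,w)$ that is smooth up to the boundary. Differentiate under the integral.

For (iii), let $f\in\mathcal E$ have exceptional set $E$. For $c\in E$ choose $\chi_c\in C^\infty(\bar S)$ equal to $1$ near $c$ and to $0$ near the origin of the chart at $c$. Apply (7) with $\chi=1-\sum_c\chi_c\circ a_R^{-1}$ and $R$ large, using the dilation at $c$ in each term. This gives
$$\kappa f(z)=\sum_c\int_S(f\circ a_R)\cdot\Pi\,[D,\chi_c]\,q(a_R^{-1}z,\cdot).$$
As $R\to\infty$, the point $a_R^{-1}z$ tends to the origin of the chart. As in (ii), each term is $O(\tau(a_R^{-1}z)^\sigma)$. So $f(z)=0$. ∎

For $*\in\{\mathrm{Sie},\mathrm{hor}\}$, let $\mathcal S^*\subset\mathcal S$ consist of the functions supported in finitely many Siegel sets, respectively horoballs. If $f\in\mathcal G^*$, then $Df\in\mathcal F$ vanishes near a dense subset of $\partial S$. So $Df\in\mathcal S^*$, and $\mathcal G^*\subset\mathcal G$.

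**Lemma 3.** *The map $D:\mathcal G^*\to\mathcal S^*$ is an isomorphism of $\Gamma$-modules, and*
$$0\to\mathcal S^*\to\mathcal G^*\xrightarrow{\,b\,}V^*\to0$$
*is exact. For $f\in\mathcal G$, the function $\tau^{-s}f$ is analytic outside the closure of $\operatorname{supp}Df$ in $\bar S$.*

*Proof.* Put $\|f\|_k=\|\tau^{-s}f\|_{C^k(\bar S)}$. Each $g\in G$ is a product of at most $\operatorname{dist}(o,go)+1$ elements of a fixed compact set. Hence
$$\|gf\|_k\le C_ke^{M_k\operatorname{dist}(o,go)}\|f\|_k.\tag{8}$$

For $h\in\mathcal S$ put $\mathcal Rh=\kappa^{-1}\int q(\cdot,w)h(w)\,dw$. If $h$ is supported in the unit ball about $o$, then $\|\mathcal Rh\|_k\le C\|h\|_k$. Near $\partial S$ this follows from (5). In the interior it holds because $\mathcal R$ is convolution with a locally integrable function.

In general, write $h=\int_Gg(\chi\cdot g^{-1}h)\,dg$, with $\chi$ a suitably normalized bump function on that ball. The norms $\|\chi\cdot g^{-1}h\|_k$ decay faster than any exponential of $\operatorname{dist}(o,go)$. So (8) gives $\mathcal Rh\in\mathcal F$, and $D\mathcal Rh=h$. By Corollary 2(i), $\mathcal R$ is the inverse of $D:\mathcal G\to\mathcal S$. This proves the first assertion, and with (5) also the last.

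It remains to identify the kernel of $b$. Let $f\in\mathcal G^*$ satisfy $bf=0$, and let $Df=0$ outside a finite union $\Sigma$ of sets of type $*$, at distinct cusps. Then $\tau^{-s}f$ is flat, and it is analytic on $\bar S\setminus\bar\Sigma$. So it vanishes on every component of this set that meets $\partial S$. These components contain all points of $S\setminus\Sigma$ close to $\partial S$: near a cusp, first increase $|n|$ and then decrease $t$. Thus $f$ is supported in the union of $\Sigma$ and a compact set, and $f\in\mathcal S^*$. ∎

Lemma 3 and the bound $\tau\le1/t$ give $V^{\rm Sie}\subset V^{\rm excg}$ and $V^{\rm hor}\subset V^{\omega^0,\infty}$. The remaining inclusion does not need (G3).

**Lemma 4.** *If $\phi\in V^\infty$ has a representative $f$ satisfying (G1) and (G2), then $\phi\in V^{\rm hor}$.*

*Proof.* Choose $f_1\in\mathcal G$ with $bf_1=\phi$. By (6), $h=f-f_1$ is flat along $\partial S\setminus E$.

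Fix $c\in E$ and let $\Omega=\{1\le|n|\le2,\ t\le1\}$ in the chart at $c$. For large $R$, the functions $f\circ a_R$ are uniformly bounded solutions on a fixed neighbourhood of $\Omega$. By Corollary 2(ii), $\tau^{-s}(f\circ a_R)$ is bounded in every $C^k(\Omega)$. The same holds for $f_1$, because in the opposite chart, whose origin is $c$, the map $a_R$ is a linear contraction.

Taylor's formula in $t$, applied to $h\circ a_R$, now gives
$$|\nabla^kh|\le C_{k,m}\,(t/|n|)^m\qquad(t\le1,\ |n|\text{ large}).$$
In this region $(t/|n|)^2\le C\tau$, by (3).

Let $t_c$ denote the coordinate $t$ at $c$, and choose $T\le1$ with $\Sigma\subset\bigcup_{c\in E}\{t_c>T\}$. Put $\chi=\prod_{c\in E}\chi_0(t_c)$, where $\chi_0$ is smooth, equals $1$ on $[0,T/2]$ and vanishes on $[T,\infty)$. The covariant derivatives of $\chi$ are bounded, so $\chi h\in\mathcal S$. The function $f_1+\chi h\in\mathcal F$ has boundary value $\phi$ and equals $f$ outside the horoballs $\{t_c\ge T/2\}$. So it lies in $\mathcal G^{\rm hor}$. ∎

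## 4. Homology

For $f\in\mathcal F$ and fixed $t\ge0$, the function $t^{-s}f$ tends to $0$ as $|n|\to\infty$. So $\Gamma_c$ fixes no nonzero element of $\mathcal F$ or of $V^\infty$. Cochains with values in a submodule $M$ of either space therefore vanish at the cusps.

The other cells are permuted freely by $\Gamma$, and their interiors form a locally finite cell decomposition of $S\cong\mathbb R^d$. Let $P_i$ be the space of finitely supported complex cochains on those of dimension $d-i$. The complex $P_\bullet$ computes $H_c^{d-\bullet}(\mathbb R^d)$, so it is a free resolution of the trivial $\Gamma$-module $\mathbb C$. Since $C^{d-i}(M)=P_i\otimes_\Gamma M$, we obtain the usual duality
$$H^{d-i}_{\rm pb}(M)=H_i(\Gamma,M).\tag{9}$$
Under (9), a $d$-cochain $h$ corresponds to the class of $\sum_{Z\bmod\Gamma}h(Z)$ in $H_0(\Gamma,M)$. Here $d$-cells carry the orientation of $S$.

For $h\in\mathcal S$ put $\operatorname{Av}h=\sum_{\gamma\in\Gamma}\gamma h$. This series converges with all derivatives, and its sum is $O(t^{-m})$ for all $m$ at each cusp. Indeed, $\Gamma o$ is uniformly separated, so $\sum_\gamma e^{-m\operatorname{dist}(\gamma o,z)}$ is bounded in $z$ for $m>2\rho$. Moreover, $\operatorname{dist}(\Gamma o,z)\ge\log t-O(1)$.

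**Lemma 5.** *We have $H_i(\Gamma,\mathcal S^*)=0$ for $i>0$, and $\operatorname{Av}$ is injective on $H_0(\Gamma,\mathcal S^*)$.*

*Proof. Siegel sets.* Choose a smooth $\chi$ with $\sum_\gamma\gamma\chi=1$ that is supported in finitely many Siegel sets and independent of $t$ high in each of them. Its covariant derivatives grow polynomially in $t$, so multiplication by $\chi$ preserves $\mathcal S^{\rm Sie}$. The finite sum
$$h\mapsto\sum_\gamma\gamma\otimes(\chi\cdot\gamma^{-1}h)$$
is an equivariant section of the action map $\mathbb C\Gamma\otimes\mathcal S^{\rm Sie}\to\mathcal S^{\rm Sie}$. So $\mathcal S^{\rm Sie}$ is projective, and $h$ has the same class in $H_0$ as $\chi\operatorname{Av}h$. Both claims follow.

*Horoballs.* It suffices to show that $\mathcal S^{\rm hor}/\mathcal S^{\rm Sie}$ has no homology. Let $\mathcal S_c^*$ consist of the functions in $\mathcal S$ supported in one set of type $*$ at $c$. A partition of unity on $\bar S$ gives
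$$\mathcal S^{\rm hor}/\mathcal S^{\rm Sie}=\bigoplus_c\mathcal S_c^{\rm hor}/\mathcal S_c^{\rm Sie}.$$
By Shapiro's lemma and the Hochschild–Serre spectral sequence, it suffices to show that $\mathcal S_c^{\rm Sie}\to\mathcal S_c^{\rm hor}$ is a homology isomorphism for the normal subgroup $\Lambda=\Gamma_c\cap N$ of $\Gamma_c$.

By Malcev's theory [10, Ch. II], $N$ has a central series of connected subgroups $N_j$ of dimension $j$, for $0\le j\le d-1$, such that $\Lambda_j=\Lambda\cap N_j$ is cocompact in $N_j$. Let $\mathcal K_j$ consist of the smooth $\Lambda_j$-invariant functions supported in some horoball at $c$ whose covariant derivatives of all orders decrease rapidly in $t$ and in the exponential coordinates of $N/N_j$. By (3), $\mathcal K_0=\mathcal S_c^{\rm hor}$.

A generator $\lambda$ of $\Lambda_j/\Lambda_{j-1}\cong\mathbb Z$ is central in $N/N_{j-1}$. So it acts there by a unit translation in one exponential coordinate $\ell$. We claim that
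$$0\to\mathcal K_{j-1}\xrightarrow{\,1-\lambda\,}\mathcal K_{j-1}\xrightarrow{\ \sum_{k\in\mathbb Z}\lambda^k\ }\mathcal K_j\to0$$
is exact.

* On the left, a function that is periodic and decays in $\ell$ is zero.
* In the middle, suppose $\sum_k\lambda^kh=0$. Then $\sum_{k\ge0}\lambda^kh=-\sum_{k<0}\lambda^kh$ decreases rapidly in both directions of $\ell$, and $1-\lambda$ maps it to $h$.
* On the right, $h\in\mathcal K_j$ is the image of $\chi_0(\ell)h$, where $\chi_0$ is a bump function whose integer translates sum to $1$.

By induction and Hochschild–Serre, $H_\bullet(\Lambda,\mathcal S_c^{\rm hor})$ is concentrated in degree $0$, where summation over $\Lambda$ identifies it with $\mathcal K_{d-1}$. The same holds for $\mathcal S_c^{\rm Sie}$ by the first part of the proof, applied to $\Lambda$ with $\chi\in C_c^\infty(N)$. Here $h\in\mathcal K_{d-1}$ has the preimage $\chi h$. ∎

## 5. Proof of Theorem A

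**The inverse map.** Let $\psi$ be a $(d-1)$-cocycle with values in $V^\infty$. Lift it to a cochain $F\in C^{d-1}(\mathcal G)$. Then $F(\partial Z)\in\mathcal S$ for each $d$-cell $Z$. Define
$$\alpha(\psi)=\kappa^{-1}\sum_ZF(\partial Z)=\kappa^{-1}\operatorname{Av}\sum_{Z\bmod\Gamma}F(\partial Z).\tag{10}$$
This function is $\Gamma$-invariant and decays rapidly at the cusps.

For $h\in C^{d-1}(\mathcal S)$ we have $\sum_Zh(\partial Z)=0$, because the sum over faces converges absolutely and each face occurs twice, with opposite signs. Taking $h=DF$ shows that $\alpha(\psi)\in\mathcal A^0$. Taking for $h$ the difference of two lifts shows that $\alpha(\psi)$ does not depend on the lift. A coboundary can be lifted to a coboundary, so $\alpha$ vanishes on coboundaries. We obtain a linear map
$$\alpha:H^{d-1}_{\rm pb}(V^\infty)\to\mathcal A^0.$$

**The identity $\alpha\beta=\mathrm{id}$.** Let $u\in\mathcal A^0$. By interior elliptic estimates, $\nabla u$ also decays rapidly at the cusps.

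Choose a smooth $\Gamma$-invariant function $\varepsilon:S\to(0,1]$ that is a constant multiple of $t^{-2}$ high in each cusp. Choose a smooth $\chi_1$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Put
$$\tilde q(z,w)=\chi_1\Bigl(\frac{\operatorname{dist}(z,w)}{\varepsilon(w)}\Bigr)q(z,w),\qquad F(X)(z)=\int_X\omega\bigl(u,\tilde q(z,\cdot)\bigr).$$
After translating $w$ to $o$, each norm $\|\cdot\|_k$ of $\tilde q(\cdot,w)$ and of $\nabla_w\tilde q(\cdot,w)$ is $O(\varepsilon(w)^{-M})$ for some $M$. By (8), these norms grow at most polynomially in $t$ as $w$ runs through a cell. So the integral converges in $\mathcal F$. The cochain $F$ is equivariant, and $bF=\psi^u$.

The function $DF(X)$ vanishes outside the union of the closed balls of radius $\varepsilon(w)$ about the points $w\in X$. This union is compact if $X\subset S$. Otherwise it lies in a Siegel set at the cusp of $X$, since a ball of radius $O(t^{-2})$ at height $t$ has bounded width in $N$. Hence $F(X)\in\mathcal G^{\rm Sie}$, and $\psi^u$ satisfies bdc by Lemma 3.

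By Stokes' theorem,
$$F(\partial Z)(z)=\int_Zu\cdot D\tilde q(z,\cdot).$$
This vanishes for $z$ outside a Siegel set, so its boundary value is $0$. Thus $\psi^u$ is a cocycle, which completes (a).

Since $q(z,\cdot)-\tilde q(z,\cdot)$ has compact support and $Du=0$, summing over $Z$ gives
$$\kappa\,\alpha(\psi^u)(z)=\int_Su\cdot D\tilde q(z,\cdot)=\langle Dq(z,\cdot),u\rangle=\kappa u(z).$$

**Injectivity of $\alpha$.** By Lemmas 3 and 5, neither $\mathcal S^*$ nor $\mathcal G^*\cong\mathcal S^*$ has homology in positive degrees. The long exact sequence shows that the connecting map $H_1(\Gamma,V^*)\to H_0(\Gamma,\mathcal S^*)$ is injective, and that
$$H_2(\Gamma,V^*)=0.\tag{11}$$
Under (9), $\kappa\alpha$ is this connecting map followed by $\operatorname{Av}$. So $\alpha$ is injective on $H^{d-1}_{\rm pb}(V^*)$ by Lemma 5. Together with $\alpha\beta=\mathrm{id}$, this proves (b).

Part (c) follows from (a) and from (b) for $V^{\rm hor}$. The cusp form is unique because $u=\alpha(\psi)$.

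For (d), we have already shown that $\mathcal E=0$, and $\alpha\beta=\mathrm{id}$ gives injectivity. If $d=2$, the cochain $\eta$ in (c) is a $0$-cochain, so it vanishes at the cusps. Its value at a vertex is then the value of $\psi-\psi^u$ on an edge path from a cusp to that vertex. This lies in $V^{\rm excg}$, so (2) is surjective. ∎

## 6. Proof of Theorem B

We construct an eigenfunction that misses (G3) by a logarithm, although its differences under the cusp group satisfy (G3).

Here $N=\mathbb R^2$, $\rho=1$ and $Q(r)=e^{-\nu r}/(2\sinh r)$. Use the coordinates $(x,t)$ at a cusp $c$. For $a>0$ put
$$f_a(x,t)=\int_1^\infty q\bigl((x,t),(0,y)\bigr)\,y^{-s}e^{ia\sqrt y}\,\frac{dy}y.$$
Off the closure of the ray $\{x=0,\ t\ge1\}$ in $\bar S$, the function $\tau^{-s}f_a$ is analytic by (5), and $Df_a=0$.

**The boundary value is smooth.** The function $\mu=|x|^{-2}$ is smooth on $\partial S$ near $c$. By (3),
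$$bf_a=(1+\mu)^s\int_1^\infty(1+\mu y^2)^{-s}e^{ia\sqrt y}\,\frac{dy}y\qquad(\mu>0).$$
Rotate the path to $1+e^{i\pi/4}[0,\infty)$. There $|1+\mu y^2|\ge1$, and $e^{ia\sqrt y}$ decays faster than any power of $|y|$. So the integral extends smoothly to $\mu\ge0$, and $bf_a\in V^\infty$.

**Estimates.** Put $R=(t^2+|x|^2)^{1/2}$, $\varepsilon=|x|/t$ and $y=Re^v$. By (3), the distance $r$ from $(x,t)$ to $(0,y)$ satisfies
$$\sinh^2r=\sinh^2v+\varepsilon^2\cosh^2v.$$
Hence $r\ge|v|$ and
$$|Q^{(j)}(r)|\le Ce^{-\sigma|v|}\bigl(1+(v^2+\varepsilon^2)^{-(j+1)/2}\bigr)\qquad(j=0,1).\tag{12}$$
Distance is 1-Lipschitz, so $|\partial_vr|\le1$, and $|\nabla_xr|\le1/t$ at fixed $y$.

First, $f_a$ is bounded outside the Siegel set $\{|x|\le1,\ t\ge1/3\}$. The range $r\ge1$ contributes $O(\int e^{-\sigma|v|}dv)$. In the range $r<1$ we have $y\asymp t$ and $t>1/e$, hence $|x|>1$ and $\varepsilon>1/t$. By (12), this range contributes $O(t^{-\sigma}\log(2+t))$.

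Next, let $x$ lie in a compact subset of $\mathbb R^2\setminus\{0\}$ and let $t\to\infty$. Then $R\sim t$ and $\varepsilon\asymp1/t$. By (12),
$$|\nabla_xf_a|\le Ct^{-1-\sigma}\int_{-\log R}^\infty e^{-\sigma(|v|+v)}\Bigl(1+\frac1{v^2+\varepsilon^2}\Bigr)dv=O(t^{-\sigma}).\tag{13}$$

For $f_a$ itself, write
$$R^sf_a=\int_{-\log R}^\infty A(v)\,e^{ia\sqrt y}\,dv,\qquad A(v)=Q(r)e^{-sv}.$$
By (12), $|A|\le C(1+|v|^{-1})$ and $|A'|\le C(1+v^{-2})$. On $|v|\ge t^{-1/2}$ integrate by parts, using $\partial_v\sqrt y=\sqrt y/2$. The boundary terms are $O(1)$. The remaining integral is at most
$$C\int_1^\infty y^{-3/2}dy+Ct^{-1/2}\int_{t^{-1/2}}^1v^{-2}dv=O(1).$$
On $|v|\le t^{-1/2}$ we have
$$A=\tfrac12(v^2+\varepsilon^2)^{-1/2}+O(1),\qquad e^{ia\sqrt y}=e^{ia\sqrt R}+O(t^{1/2}|v|).$$
This range contributes $e^{ia\sqrt R}\operatorname{arsinh}(t^{-1/2}/\varepsilon)+O(1)$. Therefore
$$f_a(x,t)=R^{-s}\Bigl(\tfrac12e^{ia\sqrt R}\log t+O(1)\Bigr).\tag{14}$$

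Let $f$ be a nontrivial finite linear combination of the $f_a$, and let $\phi=bf$. We have shown:

* $\phi\in V^{\rm hor}$, by Lemma 4, and $\phi$ is analytic away from $c$.
* $\gamma\phi-\phi\in V^{\rm excg}$ for $\gamma\in\Gamma_c$. Indeed, $\gamma$ acts by a Euclidean motion in $x$, so (13) gives (G3) for $\gamma f-f$.
* For $x\ne0$, $f(x,t)$ is not $O(t^{-\sigma})$. This follows from (14), since a nonzero trigonometric polynomial does not tend to $0$.

**The cocycle.** Orient the edges that end at $c$ towards $c$, and choose one in each $\Gamma_c$-orbit. Define $\eta\in C^1(V^{\rm hor})$ by giving these edges the value $\phi$, extending equivariantly, and putting $\eta=0$ on all other orbits of edges. Let $\psi=\mathrm d\eta$.

The boundary of a 2-cell $X$ containing $c$ has two edges at $c$, with opposite signs. So $\psi(X)=\gamma\phi-\gamma'\phi$ for some $\gamma,\gamma'\in\Gamma_c$. On 2-cells with no cusp in $\Gamma c$ we have $\psi=0$. Hence $\psi$ is a bdc cocycle with values in $V^{\rm excg}$. It is a coboundary in $V^\infty$, so $\alpha(\psi)=0$.

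**Its class is nonzero.** Suppose that $\psi=\mathrm d\eta'$ with $\eta'\in C^1(V^{\rm excg})$. Then $\eta-\eta'$ is a 1-cocycle with values in $V^{\rm hor}$. By (9) and (11) it is a coboundary. Since $0$-cochains vanish at the cusps, $\eta$ and $\eta'$ agree on every edge path joining two cusps.

Take a path from another cusp of $\Gamma c$ to $c$ that passes through no further cusp. After translating by an element of $\Gamma_c$, we obtain
$$\phi-\gamma\phi\in V^{\rm excg}\qquad\text{for some }\gamma\in\Gamma\text{ with }\gamma c\ne c.$$
Let $\tilde f$ be a representative of this element satisfying (G1)–(G3). By (6) and analytic continuation from the boundary, $\tilde f=f-\gamma f$ on $\{|x|>C\}$ for large $C$.

On a vertical line in this region, $\tilde f=O(t^{-\sigma})$. Also $\gamma f=O(t^{-\sigma})$ there, because $\tau^{-s}\gamma f$ is analytic at $c$. So $f=O(t^{-\sigma})$, a contradiction.

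Thus $f\mapsto[\psi]$ embeds an infinite-dimensional space in the kernel of $\alpha$ on $H^2_{\rm pb}(V^{\rm excg})^{\rm bdc}$. Since $\alpha\beta=\mathrm{id}$, this kernel meets $\beta\mathcal A^0$ only in $0$. ∎

**Remark.** The surjectivity argument in [1, §11] identifies the locally constant sheaf attached to a module of functions on $S$ with the sheaf of smooth functions on $\Gamma\backslash S$, and deduces a vanishing theorem from softness. These two sheaves are not isomorphic. Lemma 5 replaces that step.
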